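# Markovian couplings and mixing times for log-concave diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the time that Markovian couplings need to coalesce with the total variation mixing time, for Langevin diffusions with convex potentials and for reflected Brownian motion in convex bodies. It is shown that a synchronous coupling followed by a reflection coupling is optimal up to a factor of order $\log\log n$, for every convex potential on $\mathbb R^n$. The factor is a universal constant for isotropic measures and for bodies of revolution, and it is dimension free if the covariance eigenvalues decay polynomially. The proof combines the recent solution of the Kannan–Lovász–Simonovits problem with a stochastic localization that acts only on directions of large variance.

## 1 Introduction

Let $U:\mathbb R^n\to(-\infty,\infty]$ be a convex lower semicontinuous function such that $\mu(dx)=e^{-U(x)}dx$ is a probability measure, and let $K$ be the closure of $\{U<\infty\}$. We study the diffusion process on $K$ given by
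$$dX_t\ \in\ -\partial U(X_t)\,dt+\sqrt2\,dB_t, \tag{1}$$
where $B$ is a Brownian motion in $\mathbb R^n$. For smooth $U$ this is the overdamped Langevin equation. If $\mu$ is the uniform distribution on a convex body, it is reflected Brownian motion. We write $p_t$ for the transition kernels, and
$$d_\nu(t)=\|\nu p_t-\mu\|_{TV},\qquad d_x=d_{\delta_x}.$$

Any coupling of two solutions bounds their total variation distance by the tail of the coupling time $T$. Maximal couplings attain this bound [17], but in general they anticipate the future. The couplings used in practice are *Markovian* (co-adapted): the two components are driven by Brownian motions with respect to a common filtration. It is an old question how much is lost by this restriction. Burdzy and Kendall [9] studied it for reflected Brownian motion in planar domains. Kumar and Ramesh [22] showed that for the Jerrum–Sinclair chain on matchings, Markovian couplings can need exponential time although conductance bounds give rapid mixing. A loss also occurs for kinetic Langevin diffusions [6].

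For convex bodies, the other classical field of application of conductance methods, the question has remained open as far as we know. Reflection couplings [24] coalesce in a time of order $\operatorname{diam}(K)^2$, cf. [27, 7, 25], and [8, 12, 13] for related bounds. Already for the Euclidean ball, this is larger than the mixing time by a power of $n$. Synchronous couplings contract if $U$ is strongly convex, and under some weaker conditions on the smallest eigenvalue of $\nabla^2U$, see [28]. For a polytope, such conditions give no information.

Here we show that for the whole class (1), Markovian couplings lose at most a factor of order $\log\log n$. Let $\sigma_1^2\ge\dots\ge\sigma_n^2$ be the eigenvalues of the covariance matrix $\Sigma$ of $\mu$, and set
$$\vartheta\ =\sum_{j\ge0:\ 2^j\le n}\sigma_{2^j}^2,\qquad\qquad t_*\ =\ \max_{1\le k\le n}\sigma_k^2\log(2k). \tag{2}$$
We prove that once both marginals are close to equilibrium, a Markovian coupling coalesces within an additional time of order $\vartheta$. On the other hand, the mixing time is at least of order $t_*$. The ratio $\vartheta/t_*$ is always $O(\log\log n)$, and it is often bounded:

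**Example 1 (Isotropic convex bodies).** If $\Sigma=I$, then $\vartheta$ and $t_*$ are both of order $\log(2n)$. The Markovian coupling time and the mixing time therefore agree up to a universal factor, whatever the shape of the body.

**Example 2 (Few length scales).** If $\Sigma$ has at most $m$ distinct eigenvalues, then $\vartheta\le m\,t_*/\log 2$. Indeed, if $2^j$ is the last dyadic index at which a given value occurs, then this value contributes at most $(j+1)\sigma_{2^j}^2$ to $\vartheta$. The case $m=2$ covers all convex bodies of revolution, with arbitrary aspect ratio.

**Example 3 (Discretized paths).** If $\sigma_k^2\le a\sigma_1^2k^{-\gamma}$ with $\gamma>0$, then $\vartheta\le a\sigma_1^2/(1-2^{-\gamma})$ in every dimension. For instance, let $K=\{x:|x_i-x_{i-1}|\le1,\ 1\le i\le n\}$ with $x_0=0$. The uniform distribution on $K$ has $\Sigma_{ij}=\min(i,j)/3$ and $\sigma_k^2\asymp n^2/k^2$. Thus $\vartheta\asymp t_*\asymp n^2$, whereas $\operatorname{diam}(K)^2\asymp n^3$.

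The coupling itself is simple. Given a deterministic *switching time* $t_1$, let $X$ solve (1), and let $Y$ solve (1) with $B$ replaced by the Brownian motion
$$B_t'=\int_0^t\big(I-2\cdot 1_{\{t_1\le u<T\}}\,e_ue_u^\top\big)\,dB_u,\qquad e_u=\frac{X_u-Y_u}{|X_u-Y_u|}, \tag{3}$$
where $T=\inf\{t:X_t=Y_t\}$. The coupling is synchronous up to time $t_1$ and by reflection afterwards. Combinations of these two couplings have been used before, e.g. in [4, 13].

The difficulty lies in the synchronous phase. It has to shrink distances from order $(\operatorname{tr}\Sigma)^{1/2}$ to order $\sigma_1$ without any pointwise contractivity. Even a contraction at the rate of the spectral gap would lose a factor $\log n$. We show instead that directions of small variance are contracted on their own, shorter, time scales.

Section 2 contains the main results. The central functional inequality is derived in Section 3. The upper bounds for couplings are proved in Section 4, and the comparison with mixing times in Section 5.

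## 2 Main results

### 2.1 Setup

Throughout, $C,C_1,C_2,\dots$ and $c,c_0$ denote universal positive constants. For matrices, $\|\cdot\|$ is the Hilbert–Schmidt norm and $\|\cdot\|_{op}$ is the operator norm. We rely on three known results.

**(F1)** (Cépa [11]) Equation (1) has a unique strong solution $X_t=X_0+\sqrt2B_t-\Gamma_t$ for every initial value in $K$, where $\Gamma$ is continuous and of bounded variation. The same holds with a Lipschitz continuous diffusion coefficient. Any two solutions, possibly driven by different noises, satisfy
$$(X_t-Y_t)\cdot(d\Gamma^X_t-d\Gamma^Y_t)\ \ge\ 0. \tag{4}$$

**(F2)** ([10, 1]) Let $U_\delta(x)=\inf_y\{U(y)+|x-y|^2/(2\delta)\}$. For an initial point in the interior of $K$, the solution of (1) with potential $U_\delta$ converges to the solution with potential $U$ as $\delta\downarrow0$, in probability and locally uniformly in time.

**(F3)** (KLS theorem; Bizeul, Klartag and Lehec [5, Theorem 1.1], building on work of Song and Zhang; see also [3]) There is a universal constant $\kappa\ge1$ such that
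$$\operatorname{Var}_\nu(f)\ \le\ \kappa\,\|\operatorname{Cov}(\nu)\|_{op}\int|\nabla f|^2\,d\nu \tag{5}$$
for every log-concave probability measure $\nu$ and every locally Lipschitz $f\in L^2(\nu)$.

All our constants depend only on $\kappa$.

Let $\Phi_t(x)$ be the solution of (1) starting at $x$. By (4), the random map $\Phi_t:K\to K$ is $1$-Lipschitz. The coupling (3) is well defined by (F1), applied to the potential $U(x)+U(y)$ on $\mathbb R^{2n}$ and localized away from the diagonal.

### 2.2 Contraction and coalescence

Our first result identifies $\vartheta$ as a time after which the flow has collapsed $\mu$ to the length scale $\sigma_1$.

**Theorem 1 (Contraction of the stochastic flow).** *For any $t\ge C_1\vartheta$,*
$$\iint \mathbb E\,|\Phi_t(x)-\Phi_t(y)|^2\,\mu(dx)\,\mu(dy)\ \le\ \sigma_1^2\,\exp\Big(-\frac{t}{C_1\sigma_1^2}\Big). \tag{6}$$

From this length scale, a reflection coupling coalesces quickly.

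**Theorem 2 (Coalescence).** *Let $(X_0,Y_0)$ be an arbitrary coupling of two probability measures $\nu,\nu'$ on $K$. Let $s\ge0$ and $\varepsilon\in(0,1)$. Then the coupling (3) with switching time*
$$t_1=s+2C_1\big(\vartheta+\sigma_1^2\log(1/\varepsilon)\big)$$
*satisfies*
$$\mathbb P[T>t_1+\sigma_1^2]\ \le\ d_\nu(s)+d_{\nu'}(s)+\varepsilon. \tag{7}$$

The time $s$ enters $t_1$ with coefficient one. Hence, if mixing from $\nu$ and $\nu'$ takes much longer than $\vartheta$, the restriction to Markovian couplings only costs a lower order term.

### 2.3 Comparison with mixing times

We consider the worst case and the averaged mixing time,
$$\tau_{mix}=\inf\Big\{t:\sup_{x\in K}d_x(t)\le\tfrac14\Big\},\qquad \bar\tau_{mix}=\inf\Big\{t:\int d_x(t)\,\mu(dx)\le\tfrac14\Big\}.$$
The first may be infinite if $K$ is unbounded, and $\bar\tau_{mix}\le\tau_{mix}$.

Let $\tau_{coup}$ be the infimum of all $t$ such that for any $x,y\in K$, some Markovian coupling starting at $(x,y)$ satisfies $\mathbb P[T>t]\le1/4$. Define $\bar\tau_{coup}$ in the same way with the initial law $\mu\otimes\mu$.

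**Proposition 3 (Lower bound for mixing).** $\ \bar\tau_{mix}\ge c\,t_*$.

Let $r=\operatorname{tr}\Sigma/\sigma_1^2\in[1,n]$ denote the effective rank of $\Sigma$. We can now state the main result.

**Theorem 4 (Near optimality of Markovian couplings).** *For every convex potential,*
$$\tau_{mix}\le\tau_{coup}\le C\Big(1+\frac{\vartheta}{t_*}\Big)\tau_{mix},\qquad \bar\tau_{mix}\le\bar\tau_{coup}\le C\,\frac{\vartheta}{t_*}\,\bar\tau_{mix}. \tag{8}$$
*The upper bounds are achieved by the coupling (3). Moreover,*
$$\vartheta/t_*\ \le\ C\log\log(16r)\ \le\ C\log\log(16n). \tag{9}$$

**Remark (The remaining factor).** Theorem 4 determines the order of the Markovian coupling time whenever $\vartheta/t_*$ is bounded, as in Examples 1–3. For the spectrum $\sigma_k^2=1/\log(2k)$, this ratio is of order $\log\log n$. We do not know whether an unbounded factor is really needed in (8) for some potentials. In the proof, it arises because the scales are treated one after another. The same kind of loss occurs in spectral profile bounds for Markov chains [16, 21].

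## 3 A Poincaré inequality for matrix fields

We call $U$ and $\mu$ *regular* if $U$ is smooth and $\alpha I\le\nabla^2U\le\beta I$ for some $0<\alpha\le\beta<\infty$. In this section $\mu$ is regular. None of the estimates involves $\alpha$ or $\beta$.

For a vector or matrix valued function $F$ with $n$ rows, let
$$\mathcal E_\mu(F)=\int\Big(\sum_{i=1}^n\|\partial_iF\|^2+\operatorname{tr}\big(F^\top\nabla^2U\,F\big)\Big)\,d\mu.$$
This is the quadratic form of the Helffer–Sjöstrand operator [19], applied to each column of $F$.

We will see in Section 4 that the mean square Jacobian of the flow is a matrix field with $\|F\|_{op}\le1$, and that its decay is governed by $\mathcal E_\mu$. Because of the bound on the operator norm, $k$ slow directions should account for at most $k$ units of $\int\|F\|^2d\mu$. The remainder should decay at rate $\sigma_k^{-2}$. To make this precise, define
$$R(s)=\sum_{i=1}^n\log^+(\sigma_i^2/s),\qquad s>0.$$

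**Proposition 5.** *For any $s>0$ and any $F\in H^1(\mu;\mathbb R^{n\times n})$ with $\|F\|_{op}\le1$ almost everywhere,*
$$\int\|F\|^2\,d\mu\ \le\ c_0\,\big(s\,\mathcal E_\mu(F)+R(s)\big). \tag{10}$$

We first treat a single scale.

**Lemma 6.** *If $\nu$ is regular and $w\in C_c^\infty(\mathbb R^n;\mathbb R^n)$, then*
$$\int|w|^2d\nu\ \le\ (\kappa+1)\,\|\operatorname{Cov}(\nu)\|_{op}\,\mathcal E_\nu(w).$$

**Proof.** Write $\nu=e^{-V}dx$ and $g=\operatorname{div}w-\nabla V\cdot w$. Then $\int fg\,d\nu=-\int\nabla f\cdot w\,d\nu$ for smooth $f$. Two integrations by parts give
$$\int g^2d\nu=\int\Big(\sum_{i,j}\partial_iw_j\,\partial_jw_i+w\cdot\nabla^2V\,w\Big)d\nu\ \le\ \mathcal E_\nu(w).$$
If $a$ is the mean of $\nu$ and $\theta$ is a unit vector, it follows that
$$\theta\cdot\int w\,d\nu=-\int\theta\cdot(x-a)\,g\,d\nu\ \le\ \|\operatorname{Cov}(\nu)\|_{op}^{1/2}\,\mathcal E_\nu(w)^{1/2}.$$
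This bounds the mean of $w$. The variances of its components are bounded by (5). $\Box$

Next, we decompose $\mu$ into regular measures with covariance of order at most $s$, adding only a quadratic form of small trace to the potential. We use Eldan's stochastic localization [14] with a matrix valued control, cf. [23]. Decompositions with a bound on the *expected* covariance were obtained in [15], but we need an almost sure bound. As in [18, 20], the covariance process is monitored through the trace of a suitable function.

Set $\Lambda=e^{8\kappa}$.

**Lemma 7 (Localization of the long directions).** *For any $s>0$ there exist a random vector $h$ and a random positive semidefinite matrix $Q$ such that the probability measure*
$$\mu_{h,Q}(dx)\ \propto\ \exp(h\cdot x-x\cdot Qx/2)\,\mu(dx)$$
*satisfies*
$$\mathbb E\,\mu_{h,Q}=\mu,\qquad \|\operatorname{Cov}(\mu_{h,Q})\|_{op}\le2\Lambda s\ \text{ a.s.},\qquad \mathbb E\operatorname{tr}Q\le\frac{2R(s)}{\Lambda s}.$$

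**Proof.** By scaling we may assume $s=1$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,\Lambda]$ and equals $1$ on $[2\Lambda,\infty)$.

*The process.* Let $W$ be a Brownian motion in $\mathbb R^n$, and consider the system
$$dh_t=P_t^2a_t\,dt+P_t\,dW_t,\qquad dQ_t=P_t^2\,dt,\qquad h_0=0,\quad Q_0=0.$$
Here $a_t$ and $A_t$ are the mean and covariance of $\mu_t=\mu_{h_t,Q_t}$, and $P_t=\chi(A_t)$.

The coefficients are locally Lipschitz in $(h,Q)$. Moreover, $0\le Q_t\le tI$, and the derivative of the mean with respect to $h$ is the covariance, which is at most $\alpha^{-1}I$. Hence the solution exists for all times. For $\rho_t=d\mu_t/d\mu$, Itô's formula gives the usual identities
$$d\rho_t(x)=\rho_t(x)\,(x-a_t)\cdot P_t\,dW_t,$$
$$dA_t=\int(x-a_t)(x-a_t)^\top\,\big((x-a_t)\cdot P_t\,dW_t\big)\,\mu_t(dx)-A_tP_t^2A_t\,dt. \tag{11}$$

*A Lyapunov function.* Choose a smooth function $\eta$ with $\eta=0$ on $(-\infty,0]$, $\eta=1$ on $[8\kappa,\infty)$ and $0\le\eta'\le1/(4\kappa)$. Set
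$$\varphi(\lambda)=\int_{-\infty}^{\log\lambda}\eta(u)\,du.$$
Then $0\le\varphi\le\log^+$ and $\lambda\varphi'(\lambda)=\eta(\log\lambda)$.

Let $\psi(\lambda,\lambda')=(\varphi'(\lambda)-\varphi'(\lambda'))/(\lambda-\lambda')$, extended continuously to the diagonal. For $\lambda>\lambda'>0$,
$$\lambda\lambda'\,\psi(\lambda,\lambda')=\frac{\lambda'\eta(\log\lambda)-\lambda\,\eta(\log\lambda')}{\lambda-\lambda'}\ \le\ \frac{\lambda'\log(\lambda/\lambda')}{4\kappa\,(\lambda-\lambda')}\ \le\ \frac1{4\kappa}. \tag{12}$$
By symmetry and continuity, the final bound holds for all $\lambda,\lambda'>0$.

Fix $t$ and work in an orthonormal eigenbasis of $A_t$, with eigenvalues $\lambda_j$. Let $\xi$ have the law of $A_t^{-1/2}(x-a_t)$ under $\mu_t$, and let $G_j=E[\xi_j\,\xi\xi^\top]$, where $E$ refers to this law. Since $\xi$ is isotropic and log-concave, (5) implies
$$\|G_j\|^2=E[\xi_j\,(\xi\cdot G_j\xi)]\le\operatorname{Var}(\xi\cdot G_j\xi)^{1/2}\le2\sqrt\kappa\,\|G_j\|.$$
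Thus $\|G_j\|^2\le4\kappa$.

The second derivative of $A\mapsto\operatorname{tr}\varphi(A)$ at $A_t$ in a symmetric direction $Z$ is $\sum_{k,l}\psi(\lambda_k,\lambda_l)Z_{kl}^2$. By (11), the drift of $\operatorname{tr}\varphi(A_t)$ is therefore
$$\sum_j\chi(\lambda_j)^2\lambda_j\Big(-\eta(\log\lambda_j)+\frac12\sum_{k,l}\lambda_k\lambda_l\,\psi(\lambda_k,\lambda_l)\,(G_j)_{kl}^2\Big).$$
If $\chi(\lambda_j)\neq0$, then $\lambda_j\ge\Lambda$ and $\eta(\log\lambda_j)=1$. By (12), the bracket is then at most $-1/2$. Hence
$$\operatorname{tr}\varphi(A_t)+\tfrac{\Lambda}{2}\operatorname{tr}Q_t$$
is a non-negative supermartingale. Its initial value is at most $R(1)$.

*Stopping.* Let $\zeta=\inf\{t:\|A_t\|_{op}\le2\Lambda\}$. The supermartingale property gives $\mathbb E\operatorname{tr}Q_\zeta\le2R(1)/\Lambda$. Before time $\zeta$ we have $\operatorname{tr}P_t^2\ge1$, so $\zeta\le\operatorname{tr}Q_\zeta<\infty$ almost surely.

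Finally, $\rho_t(x)$ is a non-negative local martingale, whence $\mathbb E\rho_\zeta(x)\le1$ for all $x$. Since $\int\rho_\zeta\,d\mu=1$, equality holds for $\mu$-almost every $x$. Thus $(h_\zeta,Q_\zeta)$ has the required properties. $\Box$

**Proof of Proposition 5.** Cutting off and mollifying preserve the bound on $\|F\|_{op}$, and $\mathcal E_\mu$ is continuous on $H^1(\mu)$. We may therefore assume $F\in C_c^\infty$.

The measure $\nu=\mu_{h,Q}$ from Lemma 7 is regular, and its potential has Hessian $\nabla^2U+Q$. Since $FF^\top\le I$, we have $\operatorname{tr}(F^\top QF)\le\operatorname{tr}Q$. Applying Lemma 6 to each column of $F$ gives
$$\int\|F\|^2d\nu\ \le\ 2(\kappa+1)\Lambda s\,\Big\{\int\Big(\sum_i\|\partial_iF\|^2+\operatorname{tr}(F^\top\nabla^2U\,F)\Big)d\nu+\operatorname{tr}Q\Big\}.$$
Taking expectations, we obtain
$$\int\|F\|^2d\mu\ \le\ 2(\kappa+1)\Lambda s\,\mathcal E_\mu(F)+4(\kappa+1)R(s).$$
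This implies (10) with $c_0=2(\kappa+1)\Lambda$. $\Box$

## 4 Proofs for the couplings

The following lemma reduces matters to regular potentials.

**Lemma 8 (Approximation).** *There are regular measures $\mu^m$, with flows $\Phi^m$, such that:*

1. *the densities of $\mu^m$ converge to $e^{-U}$ pointwise and in $L^1$, and the covariance matrices converge to $\Sigma$;*
2. *$\Phi^m_t(x)\to\Phi_t(x)$ in probability, for any $t\ge0$ and any interior point $x$ of $K$.*

*In particular, $\mu$ is invariant for $(p_t)$.*

**Proof.** Let $\delta=1/m$. The function $U_\delta$ is convex with $\delta^{-1}$-Lipschitz gradient, and it increases pointwise to $U$ as $\delta\downarrow0$. Integrability of $e^{-U}$ implies $U(x)\ge a|x|-b$ for some $a>0$ and $b\in\mathbb R$. Hence $U_\delta(x)\ge a|x|-b-a^2/2$.

Convolve $U_\delta$ with a symmetric mollifier supported in the ball of radius $\delta^2$, and add $\delta^2|x|^2/2$. The resulting potential $V_m$ is regular up to normalization, and
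$$0\le V_m-U_\delta\le\tfrac12(\delta^3+\delta^2|x|^2),\qquad|\nabla V_m-\nabla U_\delta|\le\delta+\delta^2|x|.$$
Assertion 1 follows by dominated convergence.

Let $X^\delta$ be the solution with potential $U_\delta$ starting at $x$. By monotonicity of $\nabla V_m$,
$$|\Phi^m_t(x)-X^\delta_t|\le\int_0^t(\delta+\delta^2|X_u^\delta|)\,du.$$
Together with (F2), this proves Assertion 2. Invariance of $\mu$ follows from invariance of $\mu^m$ by testing with bounded continuous functions. $\Box$

**Proof of Theorem 1.** Suppose first that $U$ is regular, and write $H=\nabla^2U$. The Jacobian $J_t=D\Phi_t(x)$ solves $\dot J_t=-H(\Phi_t(x))J_t$ with $J_0=I$, so $\|J_t\|_{op}\le1$. Set
$$N(t)=\int\mathbb E\,\|J_t\|^2\,d\mu.$$
For fixed noise, we apply (5) to each component of $\Phi_t$. This yields
$$\iint\mathbb E\,|\Phi_t(x)-\Phi_t(y)|^2\,\mu(dx)\,\mu(dy)\ \le\ 2\kappa\sigma_1^2\,N(t). \tag{13}$$

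*A differential inequality.* The formula
$$(S_tF)(x)=\mathbb E\big[J_t^\top F(\Phi_t(x))\,J_t\big]$$
defines a strongly continuous contraction semigroup on $L^2(\mu;\mathbb R^{n\times n})$. By Itô's formula, its generator acts on $C_c^\infty$ by
$$\mathcal AF=LF-HF-FH,\qquad L=\Delta-\nabla U\cdot\nabla.$$
The operator $L$ is essentially self-adjoint on $C_c^\infty$, and $F\mapsto HF+FH$ is bounded and symmetric. Therefore $S_t$ is self-adjoint, and its generator has the same domain as $L$. On this domain,
$$-\langle F,\mathcal AF\rangle=\mathcal E_\mu(F)+\int\operatorname{tr}(FHF^\top)\,d\mu\ \ge\ \mathcal E_\mu(F).$$

The constant field $I$ belongs to the domain. For $M=S_{t/2}I$ we have $0\le M\le I$ pointwise, and
$$N(t)=\langle I,S_tI\rangle=\int\|M\|^2d\mu,\qquad N'(t)=\langle M,\mathcal AM\rangle\le-\mathcal E_\mu(M).$$
Proposition 5 now gives $N'\le-(N-c_0R(s))/(c_0s)$ for every $s>0$. Hence
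$$N(t+u)\ \le\ c_0R(s)+e^{-u/(c_0s)}N(t)\qquad\text{for any }t,u\ge0\text{ and }s>0. \tag{14}$$

*Passing through the scales.* Let $j_0=\lfloor\log_2n\rfloor$, and define
$$s_j=\max\big(\sigma_{2^j}^2,\,2^{-j}\sigma_1^2\big)\quad(0\le j\le j_0),\qquad b_j=2c_0(j+1)2^j\quad(j\ge0).$$
Fewer than $2^j$ eigenvalues exceed $s_j$, and none exceeds $2^js_j$. Therefore $c_0R(s_j)\le b_j/2$. Also $b_{j+1}\le4b_j$. By (14),
$$N(t)\le b_{j+1}\quad\Longrightarrow\quad N(t+c_0s_j\log8)\le b_j.$$

We start from $N(0)=n\le b_{j_0+1}$ and use this implication for $j=j_0,\dots,0$. The total time needed is at most $7c_0\vartheta$, because $\sum_js_j\le\vartheta+2\sigma_1^2\le3\vartheta$. Since $N$ is non-increasing, $N(7c_0\vartheta)\le2c_0$. As $R(\sigma_1^2)=0$, one more application of (14) gives
$$N(t)\ \le\ 2c_0\exp\Big(-\frac{t}{2c_0\sigma_1^2}\Big)\qquad\text{for }t\ge14c_0\vartheta.$$
Since $\vartheta\ge\sigma_1^2$, this bound and (13) imply (6) whenever $C_1\ge\max\big(14c_0,\,4c_0\log(4\kappa c_0)\big)$.

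For general $U$ and $t>C_1\vartheta$, the estimate (6) follows from Lemma 8 and Fatou's lemma. Enlarging $C_1$ covers the case of equality. $\Box$

**Proof of Theorem 2.** We begin with the reflection phase. For $t_1\le t<T$, the martingale part of $X_t-Y_t$ is parallel to $e_t$. Hence Itô's formula for $|X_t-Y_t|$ has no second order term, and by (4),
$$|X_t-Y_t|\ \le\ |X_{t_1}-Y_{t_1}|+2\sqrt2\int_{t_1}^te_u\cdot dB_u.$$
Up to time $T$, the integral is a one-dimensional Brownian motion. By the reflection principle,
$$\mathbb P[T>t_1+\sigma_1^2\mid\mathcal F_{t_1}]\ \le\ \frac{|X_{t_1}-Y_{t_1}|}{\sqrt{4\pi}\,\sigma_1}.$$
With the concave function $f(v)=\min(1,v/\sigma_1)$, we conclude that
$$\mathbb P[T>t_1+\sigma_1^2]\ \le\ \mathbb E\,f(|X_{t_1}-Y_{t_1}|). \tag{15}$$

Now let $t=t_1-s$, and define
$$g(x)=\int\mathbb E\,f\big(|\Phi_t(x)-\Phi_t(z)|\big)\,\mu(dz)\ \in[0,1].$$
Since $f$ is increasing and subadditive,
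$$\mathbb Ef(|\Phi_t(x)-\Phi_t(y)|)\le g(x)+g(y)\qquad\text{for all }x,y\in K.$$
On $[s,t_1]$ both processes are moved by the same flow, which is independent of $\mathcal F_s$. Therefore the right hand side of (15) is at most
$$\mathbb E\,g(X_s)+\mathbb E\,g(Y_s)\ \le\ d_\nu(s)+d_{\nu'}(s)+2\int g\,d\mu.$$
Finally, Theorem 1 and the Cauchy–Schwarz inequality give
$$\int g\,d\mu\ \le\ e^{-t/(2C_1\sigma_1^2)}\ \le\ \varepsilon/e.\qquad\Box$$

## 5 Proofs for the mixing times

Translating if necessary, we assume that $\mu$ is centered. Let $m_t(x)=\mathbb E\,\Phi_t(x)$. This is a $1$-Lipschitz function on $K$.

**Lemma 9.** *Let $\theta$ be a unit vector and $v=\theta\cdot\Sigma\theta$. Then for any $t\ge0$ and any interior point $x$ of $K$,*
$$\operatorname{Var}(\theta\cdot\Phi_t(x))\le2t,\qquad\text{and}\qquad\int(\theta\cdot m_t)^2\,d\mu\ \ge\ v\,e^{-2t/v}. \tag{16}$$

**Proof.** Let $\ell(x)=\theta\cdot x$. For regular $U$, the first bound is the local Poincaré inequality under non-negative curvature [2, Section 4.7].

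In the regular case, the normalized spectral measure of $\ell$ with respect to $-L$ has mean $1/v$. By Jensen's inequality, $\int\ell\,p_t\ell\,d\mu\ge ve^{-t/v}$. Equivalently,
$$\int\mathbb E\big(\ell(\Phi_t(x))-\ell(x)\big)^2\mu(dx)\ \le\ 2v\,(1-e^{-t/v}).$$
This inequality and the variance bound extend to general $U$ by Lemma 8 and Fatou's lemma. By invariance of $\mu$, we again have $\int\ell\,p_t\ell\,d\mu\ge ve^{-t/v}$. The second bound in (16) follows by the Cauchy–Schwarz inequality. $\Box$

**Proof of Proposition 3.** Suppose that $t>0$ and $\int d_x(t)\,\mu(dx)\le1/4$. The set $G$ of interior points $x$ with $d_x(t)\le1/2$ then satisfies $\mu(G)\ge1/2$.

Let $x\in G$ and $|\theta|=1$. By (16) and Chebyshev's inequality, the slab
$$\{z:|\theta\cdot(z-m_t(x))|\le4\sqrt t\}$$
has measure at least $7/8$ under $p_t(x,\cdot)$. Hence it has measure at least $3/8$ under $\mu$. We use this for two choices of $\theta$.

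First, let $\theta$ be a leading eigenvector of $\Sigma$. A log-concave density on $\mathbb R$ with variance $\sigma_1^2$ is bounded by $1/\sigma_1$ [26, Lemma 5.5]. Thus $3/8\le8\sqrt t/\sigma_1$, and so
$$\sigma_1\le22\sqrt t. \tag{17}$$

Second, if $m_t(x)\ne0$, let $\theta=m_t(x)/|m_t(x)|$. Chebyshev's inequality for $\mu$ gives
$$|m_t(x)|\ \le\ 4\sqrt t+2\sigma_1\ \le\ 48\sqrt t\qquad\text{for any }x\in G.$$

By (5), $\operatorname{Var}_\mu(|m_t|)\le\kappa\sigma_1^2$. Since $\mu(G)\ge1/2$, the mean of $|m_t|$ is at most $48\sqrt t+\sqrt{2\kappa}\,\sigma_1$. Together with (17), this shows that $\int|m_t|^2d\mu\le C_2t$.

We now sum the second bound in (16) over the first $k$ eigenvectors. Since $v\mapsto ve^{-2t/v}$ is increasing,
$$k\,\sigma_k^2\,e^{-2t/\sigma_k^2}\ \le\ C_2\,t.$$
With $y=t/\sigma_k^2$, this gives $k\le C_2\,ye^{2y}\le C_2e^{3y}$. By (17), $y\ge22^{-2}$. Therefore
$$\log(2k)\le\log(2C_2)+3y\le C_3\,y,$$
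that is, $\sigma_k^2\log(2k)\le C_3t$ for every $k$. $\Box$

**Proof of Theorem 4.** For a Markovian coupling, the conditional laws of $X_t$ and $Y_t$ given $(X_0,Y_0)=(x,y)$ are $p_t(x,\cdot)$ and $p_t(y,\cdot)$. Moreover, the two processes can be made to agree after time $T$. Both lower bounds in (8) thus follow from the coupling inequality and from
$$d_x(t)\le\int\|p_t(x,\cdot)-p_t(y,\cdot)\|_{TV}\,\mu(dy).$$

If $t>\tau_{mix}$, then $\sup_{x,y}\|p_t(x,\cdot)-p_t(y,\cdot)\|_{TV}\le1/2$. This supremum is submultiplicative in $t$, so $\sup_xd_x(4t)\le1/16$. Theorem 2 with $s=4t$ and $\varepsilon=1/8$ yields
$$\tau_{coup}\le4\tau_{mix}+C\vartheta.$$
Theorem 2 with $\nu=\nu'=\mu$, $s=0$ and $\varepsilon=1/4$ yields $\bar\tau_{coup}\le C\vartheta$. The upper bounds in (8) now follow from Proposition 3.

It remains to prove (9). For $2^j\le r$ we use $\sigma_{2^j}^2\le t_*/((j+1)\log2)$. For $2^j>r$ we use $\sigma^2_{2^j}\le2^{-j}\operatorname{tr}\Sigma=2^{-j}r\sigma_1^2$. Summing over $j$,
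$$\vartheta\ \le\ \frac{t_*}{\log2}\big(1+\log(1+\log_2r)\big)+2\sigma_1^2.$$
Since $\sigma_1^2\le t_*/\log2$, this proves (9). $\Box$
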